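\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Complements and orders of vanishing]{Strong $(\delta,n)$-complements via orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three boundedness theorems of Filipazzi and Moraga for strong $(\delta,n)$-complements: the log canonical case, the global case, and the case of semi-stable morphisms. The complement is always a general member of a linear system, and we test it against one divisorial valuation at a time. In the semi-stable case we obtain the optimal value $\delta=\epsilon$. In the global case we allow a moduli part and an infinite coefficient set at the same time.
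\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Complements, which go back to Shokurov's work on flips \cite{Sho92}, are members of anti-pluricanonical systems with controlled singularities. Prokhorov and Shokurov developed an inductive method for constructing them \cite{PS01,PS09}, and Birkar proved that varieties of Fano type carry log canonical complements of bounded index \cite{Bir19}. Filipazzi and Moraga formulated the following version of Shokurov's conjecture on complements with better singularities.

\begin{conjecture}[{\cite[Conjecture 1.1]{FM20}}]\label{conj}
Fix positive integers $d$ and $p$, a real number $\epsilon\in[0,1)$, and a DCC set $\Lambda\subset\qq$ whose accumulation points are rational. These data determine a positive integer $n$ and a number $\delta\geq 0$, positive if $\epsilon$ is, with the following property. A $d$-dimensional generalized $\epsilon$-lc pair $(X,B+M)$ with a contraction $X\to Z$ has a strong $(\delta,n)$-complement over each point of $Z$, provided that
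\begin{itemize}
\item $X$ is of Fano type over $Z$ and $-(K_X+B+M)$ is nef over $Z$; and
\item $B$ has coefficients in $\Lambda$ and $pM'$ is Cartier.
\end{itemize}
\end{conjecture}

The main results of \cite{FM20}, Theorems 1.2--1.4 there, are three cases of this conjecture. We prove all three, the last two in a stronger form.

\begin{theorem}\label{thm:lc}
Conjecture \ref{conj} is true when $\epsilon=0$, with $\delta=0$.
\end{theorem}

\begin{theorem}\label{thm:global}
Conjecture \ref{conj} is true when $Z$ is a point, with $\delta=\epsilon$.
\end{theorem}

For $\epsilon>0$, both \cite{FM20} and the later paper of Chen and Xue \cite{CX20} assume that the coefficient set is finite or that the moduli part is trivial.

\begin{theorem}\label{thm:ss}
Fix in addition a positive integer $m$, and suppose that $\epsilon>0$ and that $\Lambda$ is finite. Conjecture \ref{conj} is true, with $\delta=\epsilon$ and with $n$ depending also on $m$, when $M'=0$, the morphism $(X,B)\to Z$ is semi-stable, and $mK_Z$ is Cartier.
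\end{theorem}

In \cite{FM20} this is proved for some $\delta>0$.

Theorem \ref{thm:lc} has since been extended to more general coefficients \cite{HLS19,Sho20,Che23,CHHX25,Che26}. For usual pairs with finitely many rational coefficients, bounded klt complements were constructed over curves by Birkar \cite{Bir23} and over surfaces by B.~Chen \cite{BC24}. The preprint \cite{OAI26} announces them over any base. We use none of these results, and no statement of \cite{FM20}.

We now describe the proofs. Put $N=-(K_X+B+M)$ and let $Z$ be affine. By Bertini's theorem, it is enough to show that
\begin{equation}\label{eq:goal}
\ord_E|nN|\leq n\bigl(a_E(X,B+M)-\epsilon\bigr)
\end{equation}
for every prime divisor $E$ over $X$. The section which proves \eqref{eq:goal} may depend on $E$, and its other singularities do not matter.

For Theorem \ref{thm:lc}, the usual method \cite{PS01,Bir19,FM20} constructs a complement on a divisor, lifts it, and controls the lift by inversion of adjunction and connectedness. Here we assume that \eqref{eq:goal} fails, and find a divisor $S$ of Fano type at which it fails. Lifting \emph{any} non-zero section from $S$ is then a contradiction. The argument needs no induction on the dimension, dlt modification, inversion of adjunction, or connectedness theorem.

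For Theorem \ref{thm:ss}, we apply Theorem \ref{thm:lc} once, over a resolution of $Z$ adapted to $E$, and return to $X$ by cohomology and base change. This replaces the induction on $\dim Z$, the log canonical closures, the effective canonical bundle formula, and the generalized pairs on $Z$ and $X$ in \cite{FM20}. For Theorem \ref{thm:global}, the discreteness of log discrepancies replaces $\qq$-factorializations and log resolutions in families.

The deep inputs are Birkar's theorems for projective varieties and the ACC theorems of Birkar and Zhang, as in \cite{FM20}. We also quote two results not quoted there. One is Birkar's bound for lc thresholds, which is a step in his proof of the BAB conjecture. The other is Koll\'ar's flatness theorem for divisorial sheaves in semi-stable families, a local statement that involves no boundedness. These inputs are stated in Section \ref{sec:prelim}.

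Several ideas are borrowed. Studying a general member by lifting a section from an lc center in the base locus is the Kawamata--Shokurov method, as applied to Fano varieties in \cite{Amb99,Flo13}. The tie-breaking is the one used for plt blow-ups \cite{PS01,Xu14,Bir21}, and the vanishing argument in Lemma \ref{lem:lift} is classical. Lemma \ref{lem:round} is a condensed form of the ACC argument in \cite[Proposition 2.50]{Bir19} and \cite[Lemma 3.2]{FM20}. From \cite{FM20} we also take the use of effective freeness and of limit coefficients in the global case, and the idea of adding a vertical divisor and pulling back to a resolution of the base in the semi-stable case.

\section{Preliminary results}\label{sec:prelim}

The ground field is algebraically closed of characteristic zero. Varieties are normal and quasi-projective, and divisors have rational coefficients. We follow the terminology of \cite{KM98}.

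\subsection{Contractions}
Conjecture \ref{conj} is local on $Z$. So, unless we say otherwise, \emph{$Z$ is affine} (possibly a point), $X$ and its birational models are projective over $Z$, and nefness, bigness, ampleness and minimal model programs are relative to $Z$.

We say that $X$ is of \emph{Fano type} if some klt pair $(X,\Delta)$ has $-(K_X+\Delta)$ ample. Asking for nef and big gives the same notion. Such an $X$ has a small $\qq$-factorialization of Fano type, and its nef $\qq$-Cartier divisors are semi-ample. If $X$ is also $\qq$-factorial, every divisor has a terminating MMP, whose output is $\qq$-factorial and of Fano type. See \cite[Corollaries 1.3.2 and 1.4.3]{BCHM} and \cite[Lemma 2.8]{PS09}.

\subsection{Generalized pairs and singularities}\label{ss:gpairs}
A \emph{generalized pair} $(X,B+M)$ consists of a divisor $B\geq0$ and the push-forward $M$ of a nef $\qq$-Cartier divisor $M'$ on a birational model $X'\to X$, such that $K_X+B+M$ is $\qq$-Cartier. We may replace $X'$ by a higher model, and we write $M_Y$ for the trace of $M'$ on any model $Y$. The pair has \emph{index $p$} if $pM'$ is Cartier. Throughout,
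\[
N:=-(K_X+B+M).
\]
On a log resolution $\pi\colon W\to X$ dominating $X'$, define $B_W$ by $K_W+B_W+M_W=-\pi^*N$, and set $a_E(X,B+M)=1-\coeff_EB_W$. The pair is \emph{$\epsilon$-lc} if all these numbers are at least $\epsilon$, and \emph{lc} if they are non-negative.

We use divisorial adjunction in the following form \cite[3.1 and Lemma 3.3]{Bir19}. For $\mathfrak R\subset[0,1]$ let $\Phi(\mathfrak R)=\{1-r/l\mid r\in\mathfrak R,\ l\in\zz_{>0}\}$. Let $(X,B+M)$ be lc of index $p$ with $pB$ integral, and let $S$ be a normal component of $\lfloor B\rfloor$. Choose $K_W$ and $pM_W$ in their linear equivalence classes so that the strict transform $S_W$ is a component of neither $K_W+S_W$ nor $M_W$. Then $S\not\subset\Supp N$, and
\[
N|_S=-(K_S+B_S+M_S),
\]
where $(S,B_S+M_S)$ is lc of index $p$. The coefficients of $B_S$ lie in $\Phi(\mathfrak R_p)$, for a finite set $\mathfrak R_p\subset[0,1]\cap\qq$ depending only on $p$.

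\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{BZ16}}]\label{thm:acc}
Consider the lc generalized pairs of dimension at most $d$ and index $p$ whose boundary coefficients lie in a fixed DCC set.
\begin{enumerate}
\item The lc thresholds of $\qq$-Cartier prime divisors with respect to these pairs satisfy the ACC.
\item Only finitely many boundary coefficients occur among those pairs for which $Z$ is a point and $N\equiv0$.
\end{enumerate}
\end{theorem}

\subsection{Bounded families}
We need three facts about projective varieties.

\begin{theorem}\label{thm:bab}
Let $X$ be a $\qq$-factorial projective variety of Fano type and dimension $d$. Let $(X,\Omega)$ be an $\epsilon$-lc pair with $\epsilon>0$ and $K_X+\Omega\sim_\qq0$.
\begin{enumerate}
\item \cite[Corollary 1.4]{Bir21} The variety $X$ lies in a bounded family depending only on $d$ and $\epsilon$.
\end{enumerate}
Let moreover $A$ be a very ample divisor with $A^d\leq r$.
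\begin{enumerate}
\setcounter{enumi}{1}
\item \cite[Theorem 1.8]{Bir21} There is $\tau=\tau(d,r,\epsilon)>0$ such that, if $D\geq0$ and both $A-\Omega$ and $A-D$ are pseudo-effective, then $(X,\Omega+\tau D)$ is lc.
\item \cite[Lemma 2.25]{Bir19}, \cite[Theorem 1.1]{Kol93} There is a positive integer $I=I(d,r)$ such that $IL$ is Cartier and base point free for every nef integral divisor $L$ with $A^{d-1}\cdot L\leq r$.
\end{enumerate}
\end{theorem}

\subsection{Theory of complements}
Let $nM'$ be Cartier. A \emph{strong $(\epsilon,n)$-complement} of $(X,B+M)$ is a divisor $B^+\geq B$ such that $(X,B^++M)$ is $\epsilon$-lc and $n(K_X+B^++M)\sim0$. It remains one when $n$ is replaced by a multiple. The inequality $nB^+\geq n\lfloor B\rfloor+\lfloor(n+1)\{B\}\rfloor$ required in \cite{FM20} is automatic, because $nB^+\geq\lceil nB\rceil$. A complement \emph{over $z\in Z$} is one defined over a neighborhood of $z$. When $n$ is not specified we speak of an \emph{$\epsilon$-lc $\qq$-complement}, or of a \emph{$\qq$-complement} if $\epsilon=0$.

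Suppose that $nB$ is integral and $|nN|\neq\emptyset$. For a prime divisor $E$ over $X$, put
\[
\ord_E|nN|=\min\{\ord_ED\mid D\in|nN|\}.
\]
By a \emph{general} $D\in|nN|$ we mean the divisor of a general element of a finite-dimensional vector space that generates $H^0(X,nN)$ as an $\oo(Z)$-module. On any sufficiently high log resolution $\pi\colon W\to X$ we have
\begin{equation}\label{eq:FG}
\pi^*D=F+G,\qquad F=\sum_{E\subset W}\ord_E|nN|\cdot E,
\end{equation}
where $G$ is a general member of a base point free system and $\Supp B_W\cup\Supp F$ is snc.

\begin{lemma}\label{lem:general}
In this situation, let $0\leq\epsilon\leq1-\frac1n$. If \eqref{eq:goal} holds for all prime divisors $E\subset W$, then $B+\frac1nD$ is a strong $(\epsilon,n)$-complement. In particular, for $\epsilon<1$, an $\epsilon$-lc generalized pair with $N$ semi-ample has an $\epsilon$-lc $\qq$-complement.
\end{lemma}

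\begin{proof}
By Bertini's theorem, $B_W+\frac1nF+\frac1nG$ has snc support and coefficients at most $1-\epsilon$.
\end{proof}

\begin{lemma}\label{lem:mmp}
Let $X\dashrightarrow Y$ be a birational map which extracts no divisor, and let $B_Y$ be the push-forward of $B$. A strong $(\epsilon,n)$-complement of $(X,B+M)$ pushes forward to one of $(Y,B_Y+M_Y)$. Conversely, if the map is an $N$-MMP and $(Y,B_Y+M_Y)$ has a strong $(\epsilon,n)$-complement, then so does $(X,B+M)$.
\end{lemma}

\begin{proof}
Let $W$ be a high common resolution. The crepant pull-back of a complement on either side has the form $B_W^+=\frac1n\Div\varphi-K_W-M_W$ for a rational function $\varphi$. Its push-forwards to $X$ and $Y$ therefore have the same log discrepancies, which proves the first claim. For an $N$-MMP, the pull-back of $K_X+B+M$ is at most that of $K_Y+B_Y+M_Y$, by the negativity lemma. So a complement on $Y$ satisfies $B_W^+\geq B_W$.
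\end{proof}

From Birkar's theorem on complements we use only the following non-vanishing statement. Here $X\to Z$ need not be a contraction.

\begin{theorem}[Birkar]\label{thm:nonvan}
Given $d$, $p$ and a finite set $\mathfrak R\subset[0,1]\cap\qq$, there is a multiple $n_0$ of $p$ with the following property. Let $(X,B+M)$ be lc of dimension at most $d$ and index $p$, with coefficients in $\Phi(\mathfrak R)$. If $X$ is of Fano type and $N$ is nef, then $H^0(X,\lfloor nN\rfloor)\neq0$ for all positive multiples $n$ of $n_0$.
\end{theorem}

\begin{proof}
If $Z$ is a point, \cite[Theorem 1.10]{Bir19} gives a strong $(0,n_0)$-complement $B^+$, and $\lfloor nN\rfloor\geq-n(K_X+B^++M)\sim0$. In general, apply this to a general fiber of the Stein factorization of $X\to Z$. By generic base change, the direct image of $\oo_X(\lfloor nN\rfloor)$ is non-zero. It has a non-zero section because $Z$ is affine.
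\end{proof}

\subsection{Semi-stable families}
A contraction $f\colon(X,B)\to Z$ is \emph{semi-stable} if it is flat, $\Supp B$ contains no generic point and no codimension one singular point of a fiber, $K_{X/Z}+B$ is $\qq$-Cartier, and all fibers $(X_z,B_z)$ are slc. Since $Z$ is normal, the components of $B$ are Cartier where $f$ is smooth, by the Ramanujam--Samuel theorem \cite[\S21.14]{EGA}. So $f$ is \emph{locally stable} in the sense of \cite[Chapter 4]{Kol23}.

Let $\sigma\colon\tilde Z\to Z$ be a projective resolution. Put $\tilde X=X\times_Z\tilde Z$, with projections $\psi\colon\tilde X\to X$ and $g\colon\tilde X\to\tilde Z$. Then $\tilde X$ is a normal variety by Serre's criterion, since $g$ is flat, its fibers are reduced and $S_2$, and its generic fiber is a normal variety. Let $\tilde B$ be the strict transform of $B$.

\begin{theorem}[{\cite[\S4.1, Corollaries 4.55 and 4.33]{Kol23}}]\label{thm:kollar}
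With this notation, the following hold.
\begin{enumerate}
\item We have $K_{\tilde X/\tilde Z}+\tilde B=\psi^*(K_{X/Z}+B)$, and $(\tilde X,\tilde B+g^*\Sigma)$ is lc for every reduced snc divisor $\Sigma$ on $\tilde Z$.
\item If $nB$ is integral, then $\oo_X(-n(K_{X/Z}+B))$ is flat over $Z$ with $S_2$ fibers. Hence its pull-back by $\psi$ is reflexive, and equals $\oo_{\tilde X}(-n(K_{\tilde X/\tilde Z}+\tilde B))$.
\end{enumerate}
\end{theorem}

\section{Global strong $(\delta,n)$-complements}

This section contains the proof of Theorem \ref{thm:global}. The first lemma holds over any affine base, and will be used again in Section \ref{sec:local}.

\begin{lemma}\label{lem:round}
For $d,p,\Lambda$ as in Conjecture \ref{conj}, there is a positive integer $q$ with the following property. Let $X$ be $\qq$-factorial, of Fano type and of dimension $d$. Let $(X,B+M)$ have index $p$ and coefficients in $\Lambda$. If $(X,B+M)$ has a $\qq$-complement, then so does $(X,\frac1q\lceil qB\rceil+M)$.
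\end{lemma}

\begin{proof}
Suppose that for each $i$ there is a counterexample $(X_i,B_i+M_i)$ with $q=i!$, and put $C_i=\lceil i!B_i\rceil/i!$. By Lemma \ref{lem:mmp}, it remains a counterexample after we run an MMP for $-(K_{X_i}+C_i+M_i)$. By Lemma \ref{lem:general}, we are then in one of two cases. In each we define $\Theta_i=B_i+t_i(C_i-B_i)$ with $t_i\in[0,1)$, and a component $P_i$ of $C_i-B_i$. We write $\theta_i=\coeff_{P_i}\Theta_i$.
\begin{enumerate}
\item[(a)] The pair $(X_i,C_i+M_i)$ is not lc. Take the largest $t_i$ for which $(X_i,\Theta_i+M_i)$ is lc. Some component $P_i$ of $C_i-B_i$ contains an lc center of this pair. Then $\theta_i$ is the lc threshold of $P_i$ with respect to $(X_i,\Theta_i-\theta_iP_i+M_i)$.
\item[(b)] The pair $(X_i,C_i+M_i)$ is lc, and $K_{X_i}+C_i+M_i$ is ample over the base of a Mori fiber space $X_i\to T_i$. As $-(K_{X_i}+B_i+M_i)$ is $\qq$-linearly equivalent to an effective divisor, it is nef over $T_i$. So we can take $t_i$ with $K_{X_i}+\Theta_i+M_i\equiv0$ over $T_i$, and $P_i$ dominating $T_i$.
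\end{enumerate}

Choose, for infinitely many $i$, any component of $B_i$, and let $b_i\leq x_i\leq c_i$ be its coefficients in $B_i$, $\Theta_i$, $C_i$. Along a subsequence, $b_i$ is non-decreasing with a rational limit $b$. Since $i!b\in\zz$ for large $i$, along this subsequence we eventually have
\begin{equation}\label{eq:squeeze}
x_i\leq c_i\leq b,\qquad x_i\to b.
\end{equation}
So $(x_i)$ is not strictly decreasing. Therefore the coefficients of all the $\Theta_i$ together form a DCC set. Theorem \ref{thm:acc}, applied to $X_i$ in case (a) and to a general fiber over $T_i$ in case (b), shows that the $\theta_i$ take finitely many values. But for the components $P_i$ we have $x_i=\theta_i<c_i$, so by \eqref{eq:squeeze} they take infinitely many values.
\end{proof}

\begin{lemma}\label{lem:bdd}
Let $Z$ be a point, and let $X$ be $\qq$-factorial, of Fano type and of dimension $d$. Suppose that $(X,B+M)$ has an $\epsilon$-lc $\qq$-complement, where $\epsilon>0$. There are $r,\tau>0$, depending only on $d$ and $\epsilon$, such that:
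\begin{enumerate}
\item the sum of the coefficients of $B$ is at most $r$;
\item $\tau\ord_EB\leq a_E(X,B+M)$ for all prime divisors $E$ over $X$; and
\item if $C\geq0$, the divisor $L=-(K_X+C+M)$ is nef, and $lL$ is integral, then $IL$ is Cartier and base point free for a positive integer $I=I(d,\epsilon,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^+$ be the complement, and let $(X,\Delta)$ be klt with $-(K_X+\Delta)$ ample. Let $B_W^+$ and $\Delta_W$ be their crepant pull-backs to a common log resolution $\pi\colon W\to X$. For rational $0<\lambda\leq\frac12$, the divisor $(1-\lambda)B_W^++\lambda\Delta_W$ has coefficients at most $1-\frac\epsilon2$. The divisor $(1-\lambda)M_W-\lambda\pi^*(K_X+\Delta)$ is nef and big. Up to $\qq$-linear equivalence, it is thus the sum $H$ of a general ample divisor and an arbitrarily small multiple of a fixed effective divisor. So we can arrange that
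\[
\Omega_W=(1-\lambda)B_W^++\lambda\Delta_W+H
\]
is sub-$\frac\epsilon3$-lc. As $K_W+\Omega_W\sim_\qq0$, the pair $(X,\Omega=\pi_*\Omega_W)$ is $\frac\epsilon3$-lc, $K_X+\Omega\sim_\qq0$, and
\begin{equation}\label{eq:lambda}
a_E(X,\Omega)\leq(1-\lambda)a_E(X,B+M)+\lambda a_E(X,\Delta).
\end{equation}

By Theorem \ref{thm:bab}(1), there is a very ample $A$ with $A^d\leq r=r(d,\epsilon)$. Replacing $A$ by $(2d+1)A$ and enlarging $r$, we may assume that $K_X+A$ is ample. The divisors
\[
A-\Omega\sim_\qq K_X+A,\qquad A-B\sim_\qq K_X+A+(B^+-B)+M,
\]
and $A-L=K_X+A+C+M$ are then pseudo-effective. So $B$ and $L$ have degree at most $r$. This gives (1), and (3) follows from Theorem \ref{thm:bab}(3). Theorem \ref{thm:bab}(2) gives $\tau\ord_EB\leq a_E(X,\Omega)$, with $\tau$ independent of $\lambda$. Letting $\lambda\to0$ in \eqref{eq:lambda} proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
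The case $\epsilon=0$ is part of Theorem \ref{thm:lc}, whose proof does not use the present theorem. Let $\epsilon>0$, and suppose that for each $i$ some $(X_i,B_i+M_i)$ as in the statement has no strong $(\epsilon,p\cdot i!)$-complement. By Lemma \ref{lem:mmp} we may take $X_i$ to be $\qq$-factorial. By Lemma \ref{lem:general}, each pair has an $\epsilon$-lc $\qq$-complement.

The positive elements of $\Lambda$ are bounded away from zero, so Lemma \ref{lem:bdd}(1) bounds the number of components of $B_i$. After passing to a subsequence, $B_i=\sum_{j=1}^kb_{ij}P_{ij}$, where $k$ is fixed and each sequence $(b_{ij})_i$ is positive and non-decreasing with limit $b_j\in\qq$. Put $C_i=\sum_jb_jP_{ij}$ and $L_i=-(K_{X_i}+C_i+M_i)$. Then
\[
B_i\leq C_i\leq(1+\eta_i)B_i\quad\text{with }\eta_i\to0.
\]
For large $i$ we also have $C_i\leq\frac1q\lceil qB_i\rceil$, with $q$ as in Lemma \ref{lem:round}, so $L_i$ is pseudo-effective. Run an $L_i$-MMP $X_i\dashrightarrow Y_i$, and keep the same names for the divisors on $Y_i$. There $L_i$ is nef, and Lemma \ref{lem:bdd} applies to $(Y_i,B_i+M_i)$ by Lemma \ref{lem:mmp}.

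By Lemma \ref{lem:bdd}(3), $IL_i$ is Cartier and base point free for some $I$ independent of $i$. We may assume that $p\mid I$ and $\epsilon\leq1-\frac1I$. All log discrepancies of $(Y_i,C_i+M_i)$ lie in $\frac1I\zz$. By Lemma \ref{lem:bdd}(2), for large $i$ they satisfy
\[
a_E(Y_i,C_i+M_i)\geq a_E(Y_i,B_i+M_i)-\eta_i\ord_EB_i\geq(1-\eta_i/\tau)\epsilon.
\]
As $\frac1I\zz$ is discrete, $(Y_i,C_i+M_i)$ is $\epsilon$-lc for large $i$. By Lemmas \ref{lem:general} and \ref{lem:mmp}, $(X_i,C_i+M_i)$ has a strong $(\epsilon,I)$-complement. It is also one for $(X_i,B_i+M_i)$, a contradiction once $i\geq I$.
\end{proof}

\section{Local strong $(\delta,n)$-complements}\label{sec:local}

We first prove Theorem \ref{thm:lc}, and then deduce Theorem \ref{thm:ss}. The next lemma supplies the one section that we need.

\begin{lemma}\label{lem:lift}
Let $(Y,B+M)$ be lc of dimension $d$ and index $p$, with $pB$ integral and $N$ nef. Let $S$ be a component of $\lfloor B\rfloor$. Suppose that there is a plt pair $(Y,\Gamma)$ with $\lfloor\Gamma\rfloor=S$ and $-(K_Y+\Gamma)$ ample. If $n$ is a multiple of the integer given by Theorem \ref{thm:nonvan} for $d,p,\mathfrak R_p$, then some member of $|nN|$ does not contain $S$.
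\end{lemma}

\begin{proof}
By adjunction for $(Y,\Gamma)$, the variety $S$ is normal and of Fano type. Choose representatives as in \S\ref{ss:gpairs}. Theorem \ref{thm:nonvan}, applied to $(S,B_S+M_S)$, gives $H^0(S,\lfloor nN|_S\rfloor)\neq0$.

Let $\rho\colon W\to Y$ be a log resolution of $\Supp\Gamma\cup\Supp N$. Write $K_W+S_W+\Gamma_W=\rho^*(K_Y+\Gamma)$, so that all coefficients of $\Gamma_W$ are less than $1$. Put $L=\lceil n\rho^*N-\Gamma_W\rceil$. Then
\[
\rho_*L=nN,\qquad L\geq\lfloor n\rho^*N\rfloor,\qquad
L-S_W=K_W+\lceil\rho^*(nN-K_Y-\Gamma)\rceil.
\]
Since the supports are snc, rounding commutes with restriction to $S_W$. So the second relation gives $H^0(S_W,L|_{S_W})\neq0$. By the third relation and Kawamata--Viehweg vanishing, $H^1(W,L-S_W)=0$. Hence some member of $|L|$ does not contain $S_W$. Push it forward to $Y$.
\end{proof}

\begin{proposition}\label{prop:main}
Given $d$ and $p$, there is $n$ with the following property. Let $(X,B+M)$ be lc of dimension $d$ and index $p$, with $pB$ integral. If $X$ is $\qq$-factorial and of Fano type and $N$ is nef, then $B+\frac1nD$ is a strong $(0,n)$-complement for general $D\in|nN|$.
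\end{proposition}

\begin{proof}
Let $n$ be a common multiple of the integers given by Theorem \ref{thm:nonvan} for $\mathfrak R_p$ and for $\frac1p\zz\cap[0,1]$. In particular $|nN|\neq\emptyset$. Fix a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Write $\pi^*D=F+G$ as in \eqref{eq:FG}, choosing $W$ so that $B_W$, $F$, the strict transform of $\Delta$ and the exceptional divisors together have snc support.

By Lemma \ref{lem:general}, it suffices to show that $B_W+\frac1nF$ has coefficients at most $1$. Suppose not. Let $t\in[0,1)$ be the largest number such that
\[
C=B_W+\tfrac tnF
\]
has coefficients at most $1$. Some component of $F$ has coefficient $1$ in $C$.

\smallskip\noindent
\emph{Step 1: we choose one such component $S$.}
Add a small effective exceptional divisor to the crepant pull-back of $\Delta$. Since $X$ is $\qq$-factorial, we can obtain in this way a divisor $\Delta_W$ with coefficients less than $1$ such that $A=-(K_W+\Delta_W)$ is ample. Increase $u$ from $0$ until, for the first time, some prime divisor $S$ has coefficient $1$ in both $C$ and $\Delta_W+\frac unF$. Then $S$ is a component of $F$, and so
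\begin{equation}\label{eq:bad}
n\,a_S(X,B+M)=t\ord_S|nN|<\ord_S|nN|.
\end{equation}
For small rational $\eta>0$, the divisor
\[
\Theta=(1-\eta)C+\eta\bigl(\Delta_W+\tfrac unF\bigr)
\]
has coefficients at most $1$, with equality along $S$. Put $s=(1-\eta)t+\eta u$. Since $t<1$, we may assume that $s<1-\eta$. Then
\[
-(K_W+\Theta)\sim_\qq(1-\eta)M_W+(1-\eta-s)\pi^*N+\tfrac snG+\eta A
\]
is ample. Decrease slightly each coefficient of $\Theta$ that equals $1$, except that of $S$. Now $S$ is the only lc place of $(W,\Theta)$, the divisor $-(K_W+\Theta)$ is still ample, and $\pi_*\Theta\geq0$. This has the following consequence.

\begin{itemize}
\item[$(*)$] Let $W\dashrightarrow Y$ be a birational map to a $\qq$-factorial variety which extracts no divisor, and assume that the push-forward of $\Theta$ is effective. Then there is an lc pair $(Y,\Gamma)$, with $-(K_Y+\Gamma)$ ample, whose only lc place is $S$.
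\end{itemize}

Indeed, let $P\geq0$ be a small ample divisor on $Y$ that does not contain the center of $S$, and let $P_W$ be its strict transform. Then $-(K_W+\Theta+P_W)$ is ample. For a general $H\geq0$ in its $\qq$-linear equivalence class, $(W,\Theta+P_W+H)$ is sub-lc and $S$ is its only lc place. Its log canonical divisor is $\qq$-linearly trivial, so it is crepant to its push-forward $(Y,\Gamma+P)$, where $\Gamma$ is the push-forward of $\Theta+H$. As $-(K_Y+\Gamma)\sim_\qq P$, this proves $(*)$.

\smallskip\noindent
\emph{Step 2: we make $S$ a boundary component.}
Apply $(*)$ to $X$. For small $\lambda>0$, the pair $(X,(1-\lambda)\Gamma)$ is klt and $S$ has log discrepancy less than $1$. If $S$ is exceptional over $X$, then by \cite[Corollary 1.4.3]{BCHM} there is a $\qq$-factorial model $h\colon Y\to X$ whose only exceptional divisor is $S$. Otherwise let $h$ be the identity. Applying $(*)$ to $Y$ and decreasing the coefficient of $S$ slightly, we see that $Y$ is of Fano type.

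Let $B_Y$ be the strict transform of $B$, with the coefficient of $S$ raised to $1$. Then $pB_Y$ is integral, and
\begin{equation}\label{eq:NY}
N_Y:=-(K_Y+B_Y+M_Y)=h^*N-a_S(X,B+M)\,S.
\end{equation}
Since $N$ is semi-ample, the divisor $C+\frac tnG+(1-t)\pi^*R$ is sub-lc for general $0\leq R\sim_\qq N$. Its sum with $K_W+M_W$ is $\qq$-linearly trivial. So its push-forward $B_Y^+$ is a $\qq$-complement of $(Y,B_Y+M_Y)$. In particular, $N_Y\sim_\qq B_Y^+-B_Y$, which is effective and does not contain $S$. Therefore an $N_Y$-MMP $Y\dashrightarrow Y_1$ does not contract $S$, and ends with $N_{Y_1}$ nef. By Lemma \ref{lem:mmp}, $(Y_1,B_{Y_1}+M_{Y_1})$ has a $\qq$-complement, so it is lc.

\smallskip\noindent
\emph{Step 3: we lift a section.}
By $(*)$, Lemma \ref{lem:lift} applies on $Y_1$. It gives a rational function $\varphi$ such that $\Div\varphi+nN_{Y_1}$ is effective and does not contain $S$. An $N_Y$-MMP preserves the sections of $nN_Y$, so the same is true of $\Div\varphi+nN_Y$. By \eqref{eq:NY}, the member $\Div\varphi+nN$ of $|nN|$ has order exactly $n\,a_S(X,B+M)$ along $S$. This contradicts \eqref{eq:bad}.
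\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
By Lemma \ref{lem:mmp} we may assume that $X$ is $\qq$-factorial. Put $C=\frac1q\lceil qB\rceil\geq B$, with $q$ as in Lemma \ref{lem:round}. By Lemmas \ref{lem:general} and \ref{lem:round}, $(X,C+M)$ has a $\qq$-complement. So an MMP for $-(K_X+C+M)$ ends with an lc pair on which this divisor is nef. Apply Proposition \ref{prop:main} there, with $pq$ in place of $p$, and return to $X$ by Lemma \ref{lem:mmp}.
\end{proof}

We come to semi-stable morphisms. Here Theorem \ref{thm:lc} is needed only for usual pairs with coefficients in a finite set, where it is due to Birkar \cite[Theorem 1.8]{Bir19}.

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $l$ be a common denominator of $\Lambda$. Choose $n$ with $\epsilon\leq1-\frac1n$, divisible by $lm$, by the integer of Theorem \ref{thm:lc} for $d$, $p=1$ and $\Lambda\cup\{1\}$, and by the integers $I(e,\epsilon,l)$ of Lemma \ref{lem:bdd} for $e\leq d$. By Lemma \ref{lem:general}, it suffices to show that $|nN|\neq\emptyset$ and that \eqref{eq:goal} holds for every prime divisor $E$ over $X$.

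Fix a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Since $nN-(K_X+\Delta)$ is ample, $H^i(X,nN)=0$ for $i>0$ \cite[Theorem 1-2-5]{KMM87}. Since $nK_Z$ is Cartier, $\oo_X(nN)$ is flat over $Z$ by Theorem \ref{thm:kollar}(2). Hence $f_*\oo_X(nN)$ commutes with arbitrary base change, where $f\colon X\to Z$ is the given contraction.

\smallskip\noindent
\emph{Horizontal divisors.}
A general fiber $(X_z,B_z)$ is $\epsilon$-lc and of Fano type, and $N|_{X_z}$ is nef. Lemma \ref{lem:bdd}(3) shows that $nN|_{X_z}$ is Cartier and base point free on a small $\qq$-factorialization of $X_z$, hence on $X_z$. Its sections extend to $X$. So $|nN|$ is non-empty and has no base point on $X_z$. If the center of $E$ dominates $Z$, it meets $X_z$. Then $\ord_E|nN|=0$, and \eqref{eq:goal} holds.

\smallskip\noindent
\emph{Vertical divisors.}
Suppose that the center of $E$ maps onto $V\subsetneq Z$. Choose a projective resolution $\sigma\colon\tilde Z\to Z$ and a reduced snc divisor $\Sigma$ containing $\sigma^{-1}(V)$ and the exceptional locus. We use the notation of Theorem \ref{thm:kollar}. Write $K_{\tilde Z}+\Xi=\sigma^*K_Z$. Then $n\Xi$ is integral, and
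\[
K_{\tilde X}+\tilde B+g^*\Xi=\psi^*(K_X+B).
\]
Since $(X,B)$ is $\epsilon$-lc, the coefficients of $g^*\Xi$ are at most $1-\epsilon$, and so $\Xi\leq(1-\epsilon)\Sigma$. The Cartier divisor $g^*\Sigma$ contains the center of $E$, so $\ord_Eg^*\Sigma\geq1$. Therefore
\begin{equation}\label{eq:gain}
a_E(\tilde X,\tilde B+g^*\Sigma)=a_E(X,B)-\ord_Eg^*(\Sigma-\Xi)\leq a_E(X,B)-\epsilon.
\end{equation}

The pair $(\tilde X,\tilde B+g^*\Sigma)$ is lc by Theorem \ref{thm:kollar}(1), and $-(K_{\tilde X}+\tilde B+g^*\Sigma)$ is nef over $\tilde Z$. We check that $\tilde X$ is of Fano type over $\tilde Z$. The pair $(\tilde X,\tilde B)$ is klt: it has no lc center in $g^{-1}(\Sigma)$, and $\psi$ is an open immersion elsewhere. Write $K_{\tilde X}+\tilde\Delta=\psi^*(K_X+\Delta)$. This divisor is anti-ample over $\tilde Z$, and $\tilde\Delta+cg^*\Sigma\geq0$ for large $c$. So for small $\lambda>0$ the boundary $(1-\lambda)\tilde B+\lambda(\tilde\Delta+cg^*\Sigma)$ is klt and log Fano over $\tilde Z$.

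Apply Theorem \ref{thm:lc} to $(\tilde X,\tilde B+g^*\Sigma)$ over an affine open set $U\subset\tilde Z$ which meets the image of $E$, and on which $\Sigma$ and $n\Xi$ are principal. We obtain an effective divisor $\tilde D=\Div\varphi+n\psi^*N$ on $g^{-1}(U)$ such that $(\tilde X,\tilde B+g^*\Sigma+\frac1n\tilde D)$ is lc over $U$. By \eqref{eq:gain},
\[
\ord_E\tilde D\leq n\bigl(a_E(X,B)-\epsilon\bigr).
\]
By base change and Theorem \ref{thm:kollar}(2),
\[
H^0(g^{-1}(U),n\psi^*N)=H^0(X,nN)\otimes_{\oo(Z)}\oo(U).
\]
So $\varphi=\sum u_j\varphi_j$ with $u_j\in\oo(U)$ and $\varphi_j\in H^0(X,nN)$. Since $\ord_Eu_j\geq0$, some $j$ satisfies $\ord_E\varphi_j\leq\ord_E\varphi$. The member $\Div\varphi_j+nN$ of $|nN|$ then has order at most $\ord_E\tilde D$ along $E$, which proves \eqref{eq:goal}.
\end{proof}

\end{document}
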